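\documentclass[11pt]{article}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rw}{Related works}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}
\newtheorem*{note}{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathrm{D}^b}
\DeclareMathOperator{\FM}{FM}

\title{\textbf{Fourier-Mukai partners of special cubic fourfolds\\ via binary quadratic forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pertusi's theorem comparing the number of Fourier-Mukai partners of a very general special cubic fourfold of discriminant $d$ with that of an associated K3 surface. One computation with a $2\times 2$ Gram matrix shows that both sets of partners are labelled by residues $\pm b$ modulo $d$. The condition on $b$ is $b^2\equiv 1 \pmod{2d}$ for the K3 surface and $b^2\equiv -3 \pmod{2d}$ for the cubic fourfold. The two counts differ only at the prime $3$.
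\end{abstract}

\section{Introduction}

Let $Y\subset\mathbb{P}^5$ be a smooth complex cubic fourfold. Kuznetsov's decomposition
$$\D(Y)=\langle \A_Y,\mathcal{O}_Y,\mathcal{O}_Y(1),\mathcal{O}_Y(2)\rangle$$
singles out a category $\A_Y$ which resembles the derived category of a K3 surface (see \cite{Kuz}). Following Huybrechts, we call a cubic fourfold $Y'$ a \textbf{Fourier-Mukai partner} of $Y$ if, for some equivalence $\A_Y\simeq\A_{Y'}$, the functor $\D(Y)\to\A_Y\simeq\A_{Y'}\hookrightarrow\D(Y')$ has a Fourier-Mukai kernel. We write $\FM(Y)$ for the set of isomorphism classes of partners, including that of $Y$. For a K3 surface $X$, we write $\FM(X)$ for the set of isomorphism classes of K3 surfaces derived equivalent to $X$.

The set $\FM(Y)$ is finite, and it has a single element unless $Y$ is \emph{special}, that is, unless $H^{2,2}(Y,\Z)$ has rank at least two (see \cite{Huy}). Special cubic fourfolds form Hassett's divisors $\mathcal{C}_d$, and two conditions on $d$ are relevant (see \cite{Hass}, Theorems 1.0.1 and 1.0.2):
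\begin{itemize}
\item $\mathcal{C}_d$ is non-empty exactly when
\begin{equation}\tag{0}\label{c0}
d>6 \quad\text{and}\quad d\equiv 0,2 \pmod 6;
\end{equation}
\item its members have an associated K3 surface of degree $d$ exactly when
\begin{equation}\tag{\textbf{a}}\label{ca}
d \text{ is not divisible by $4$, by $9$, or by any odd prime } p\equiv 2 \pmod 3.
\end{equation}
\end{itemize}

The purpose of this paper is to simplify the proof of the main result of \cite{Per}.

\begin{thm}[\cite{Per}, Theorem 1.1]\label{main}
Suppose that $d$ satisfies \eqref{c0} and \eqref{ca}. Let $Y\in\mathcal{C}_d$ be very general, let $X$ be a K3 surface associated to $Y$, and put $m=\#\FM(X)$. Then
$$\#\FM(Y)=\begin{cases} m & \text{if } d\equiv 2 \pmod 6,\\ \lceil m/2\rceil & \text{if } d\equiv 0\pmod 6.\end{cases}$$
\end{thm}

The argument is as follows. The common transcendental lattice of $X$ and $Y$ has the form $\Z t\oplus W$, with $W$ unimodular and $(t,t)=-d$. Hence $W$ splits off from $H^2$ of every partner of $X$, and from the primitive $H^4$ of every partner of $Y$. What remains is a lattice of rank two with a basis $t,e$, and the partner is determined by the integer $b=(t,e)$. The determinant of this lattice is $-1$ for a K3 surface and $3$ for a cubic fourfold. This leads to bijections
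\begin{equation}\label{bij}
\FM(X)\cong R_{1}/{\pm 1},\qquad \FM(Y)\cong R_{-3}/{\pm 1},\qquad\text{where}\quad R_\Delta:=\{b\in\Z/d\Z: b^2\equiv\Delta \ (\mathrm{mod}\ 2d)\}.
\end{equation}
(The congruence depends only on $b$ modulo $d$, because $d$ is even.) The factor $1/2$ in Theorem \ref{main} appears because, modulo $3$, the number $1$ has two square roots and $-3$ has only one.

We take as given the Torelli theorems, the images of the period maps and the derived Torelli theorems, as the earlier proofs do. We quote no counting formula: the value of $m$ comes out of the same computation.

\begin{rw}
Pertusi starts from Oguiso's count of $\FM(X)$ in \cite{Og}. She transports it through Hassett's isomorphism between the period domains of polarized K3 surfaces and of marked special cubic fourfolds. She then studies the map forgetting the marking, whose degree depends on $d$ modulo $6$.

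The closest proof to ours is due to Fan and Lai, who count $\FM(Y)$ for $9\nmid d$ in \cite{FL1}, Proposition 2.6, and treat $9\mid d$ in \cite{FL2}. They enumerate the ways of gluing the transcendental lattice to its orthogonal complement in the primitive cohomology. Both the complement and the gluing group depend on $d$ modulo $6$. The gluing method is extended to higher rank in \cite{BBM} and \cite{MM}. These works cover cubic fourfolds that we do not consider. We share with them the strategy, which comes from \cite{Og} and \cite{HLOY}, of counting the lattices that contain a fixed transcendental lattice. The simplification lies in splitting off $W$. It removes the gluing groups and the discriminant forms, and it treats the K3 surface and both kinds of cubic fourfold at once.

The passage from a primitive vector of a binary form to a square root of its discriminant is due to Gauss (see \cite{Ga}, Articles 154--156). The solvability of $b^2\equiv-3\pmod{2d}$ is a known form of condition \eqref{ca} (see \cite{Hass}, Section 5.1, and \cite{Add}). Here the individual solutions are matched with the partners.
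\end{rw}

\begin{plan}
Section 2 states the results that we quote. In Section 3.1 we classify the relevant Hodge lattices. In Section 3.2 we deduce \eqref{bij} and Theorem \ref{main}.
\end{plan}

\begin{notation}
K3 surfaces are complex and projective, lattices are non-degenerate, and $\oplus$ denotes an orthogonal sum. We write $U$ for the hyperbolic plane, and $A_2(-1)$, $E_8(-1)$ for the negative definite root lattices.

A \emph{Hodge lattice} is a lattice $H$ with a line $\C\omega\subset H\otimes\C$, its \emph{period}, such that $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. A \emph{Hodge isometry} is an isometry matching the periods. The \emph{Hodge classes} are the elements of $H\cap\omega^\perp$. Their orthogonal complement is the \emph{transcendental lattice} of $H$. It is also the smallest primitive subgroup of $H$ whose complexification contains $\omega$.

A very general point of $\mathcal{C}_d$ is one outside a suitable countable union of proper closed subsets. At such a point, $H^{2,2}(Y,\Z)$ has rank two.
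\end{notation}

\begin{note}
The paper \cite{Per} also states a separate lower bound in the twisted case (Theorem 1.2 of the arXiv version), which we neither use nor prove. That bound appears to need correction: in \cite{Per}, Section 4.3, it yields $\#\FM(Y)\geq 2$ for very general $Y\in\mathcal{C}_{50}$, whereas \cite{FL1}, Proposition 2.6, gives $\#\FM(Y)=1$.
\end{note}

\section{Recollection of known results}

From now on, $d$, $Y$ and $X$ are as in Theorem \ref{main}, while $Y'$ and $X'$ denote an arbitrary cubic fourfold and an arbitrary K3 surface.

\subsection{Cubic fourfolds and associated K3 surfaces}

Let $H_{X'}$ be the Hodge lattice $H^2(X',\Z)$, with period $H^{2,0}(X')$. Let $H_{Y'}$ be $H^4(Y',\Z)_{\mathrm{prim}}$, with the sign of the intersection form reversed and with period $H^{3,1}(Y')$. We denote their transcendental lattices by $T_{X'}$ and $T_{Y'}$. As lattices,
\begin{equation}\label{lattices}
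H_{X'}\cong U\oplus W,\qquad H_{Y'}\cong A_2(-1)\oplus W,\qquad\text{where}\quad W:=U^{\oplus 2}\oplus E_8(-1)^{\oplus 2}
\end{equation}
(see \cite{Hass}, Proposition 2.1.2, for the second one). The lattice $W$ is even, of signature $(2,18)$ and determinant $1$. Thus $H_{X'}$ and $H_{Y'}$ are even of rank $22$, with determinants $-1$ and $3$ respectively.

For our $Y$, the lattice $K=H^{2,2}(Y,\Z)$ has rank two and determinant $d$. That $X$ is \emph{associated} to $Y$ means that $X$ has a primitive polarization $l$ of degree $d$ such that $l^\perp\subset H_X$ is Hodge isometric to $T_Y=K^\perp$. The lattice $l^\perp$ is isometric to $\langle -d\rangle\oplus W$ (see \cite{HuyK3}, Example 14.1.11). We may therefore write
\begin{equation}\label{T}
T:=T_Y\cong T_X,\qquad T=\Z t\oplus W,\qquad (t,t)=-d.
\end{equation}
We fix this splitting, which concerns only the lattice and not its period. The lattice $T$ has signature $(2,19)$ and $|\det T|=d$. It contains no non-zero Hodge class, since $K\cap K^\perp=0$.

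\subsection{The period maps}

\begin{thm}[see \cite{HuyK3}, Theorems 7.5.3 and 7.4.1]\label{perK3}
A K3 surface $X'$ is determined up to isomorphism by the Hodge isometry class of $H_{X'}$. Every period on $U\oplus W$ which admits a Hodge class of positive square arises from a K3 surface.
\end{thm}

The class of positive square ensures projectivity. For cubic fourfolds, let $L$ be the lattice underlying $H^4(Y,\Z)$, with reversed sign. It is unimodular of rank $23$. Let $h\in L$ be the square of the hyperplane class, so that $h^\perp\cong A_2(-1)\oplus W$.

\begin{thm}[\cite{Voi}; \cite{Laza}, Theorem 1.1; \cite{Loo}]\label{percub}
A cubic fourfold $Y'$ is determined up to isomorphism by the Hodge isometry class of $H_{Y'}$. A period $\C\omega$ on $h^\perp$ arises from a cubic fourfold if and only if $h$ lies in no primitive rank two sublattice of $L\cap\omega^\perp$ of determinant $2$ or $6$.
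\end{thm}

These results are often phrased using isometries of $L$ that fix $h$ and one component of the period domain. The formulations agree. Indeed, every isometry of $h^\perp$ extends, up to sign, to an isometry of $L$ fixing $h$, and changing the sign on one summand $U$ exchanges the two components.

\subsection{The Mukai lattice and the derived Torelli theorems}

\begin{thm}[\cite{Muk}; \cite{Or}, Theorem 3.3]\label{derK3}
A K3 surface $X'$ is a Fourier-Mukai partner of $X$ if and only if $T_{X'}$ is Hodge isometric to $T_X$.
\end{thm}

The \emph{Mukai lattice} $\tilde H(\A_{Y'},\Z)$ of Addington and Thomas is an even unimodular Hodge lattice of signature $(4,20)$. It contains $H_{Y'}$ primitively and has the same period (see \cite{AT}, Section 2.3 and Proposition 2.3). Its transcendental lattice is therefore $T_{Y'}$.

\begin{thm}[\cite{Huy}, Theorem 1.5]\label{dercub}
For very general $Y\in\mathcal{C}_d$, a cubic fourfold $Y'$ is a Fourier-Mukai partner of $Y$ if and only if $\tilde H(\A_{Y'},\Z)$ is Hodge isometric to $\tilde H(\A_Y,\Z)$.
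\end{thm}

As in \cite{FL1}, Section 2.3, we restate this in terms of $T$. By \cite{Ni}, Theorem 1.14.4, a primitive embedding of an even lattice $M$ into an even unimodular lattice is unique up to isometry if $M^\perp$ is indefinite and $M^\vee/M$ can be generated by $\operatorname{rk}M^\perp-2$ elements. In the Mukai lattice, $T^\perp$ has signature $(2,1)$, and $T^\vee/T$ is cyclic by \eqref{T}. So every Hodge isometry $T\cong T_{Y'}$ extends to the Mukai lattices, and Theorem \ref{dercub} becomes
\begin{equation}\label{crit}
Y' \text{ is a Fourier-Mukai partner of } Y \iff T_{Y'} \text{ is Hodge isometric to } T.
\end{equation}

\section{Construction of the partners}

We first classify the Hodge lattices that could belong to a partner of $X$ or of $Y$. We then check that all of them occur, and count them.

\subsection{A preliminary computation}

The following lemma is standard (see \cite{HuyK3}, Corollary 3.3.5). We include a proof for completeness.

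\begin{lemma}\label{pm}
The only Hodge isometries of $T$ are $\pm\mathrm{id}$.
\end{lemma}

\begin{proof}
Let $g$ be a Hodge isometry, with $g\omega=\lambda\omega$. The eigenvalues of an isometry, counted with multiplicity, are stable under inversion. As $T$ has odd rank, one of them is $\pm1$. Replacing $g$ by $-g$ if necessary, we have $gv=v$ for some non-zero $v\in T$. Then $(v,\omega)=(gv,g\omega)=\lambda(v,\omega)$, and $(v,\omega)\neq0$ because $v$ is not a Hodge class. Hence $\lambda=1$. For every $u\in T$ it follows that $(gu-u,\omega)=0$, and so $gu=u$.
\end{proof}

Let $\Delta\in\{1,-3\}$. Denote by $\E_\Delta$ the set of Hodge isometry classes of even Hodge lattices of rank $22$ and determinant $-\Delta$ whose transcendental lattice is Hodge isometric to $T$.

Consider a lattice of determinant $-\Delta$ with a basis $t,e$ such that $(t,t)=-d$. Its Gram matrix is determined by the integer $b=(t,e)$:
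\begin{equation}\label{gram}
\begin{pmatrix} -d & b\\ b & (\Delta-b^2)/d\end{pmatrix}.
\end{equation}
This matrix defines an even lattice exactly when $b^2\equiv\Delta\pmod{2d}$, and we then call the lattice $B(b)$. We set
$$H(b):=B(b)\oplus W\ \supset\ \Z t\oplus W=T,$$
and give $H(b)$ the period of $T$. Since $T$ is primitive in $H(b)$, it is the transcendental lattice of $H(b)$. So $H(b)$ defines an element of $\E_\Delta$.

\begin{prop}\label{key}
The assignment $b\mapsto H(b)$ induces a bijection $R_\Delta/{\pm1}\to\E_\Delta$.
\end{prop}

\begin{proof}
The vectors which complete $t$ to a basis of $B(b)$ are $\pm e+jt$ with $j\in\Z$. Such a change of basis replaces $b$ by $\pm b-jd$ in \eqref{gram}, so the map is well defined.

For surjectivity, take $H$ in $\E_\Delta$ and identify its transcendental lattice with $T$. As $\det W=1$, we have $H=B\oplus W$, where $B=W^\perp$ is even, of rank two and of determinant $-\Delta$. The vector $t$ lies in $B$, and it is primitive because $T$ is primitive in $H$. Completing it to a basis $t,e$ of $B$, we obtain $H=H(b)$ with $b=(t,e)$.

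For injectivity, let $f\colon H(b)\to H(b')$ be a Hodge isometry. It preserves $T$, so by Lemma \ref{pm} we may assume, after a change of sign, that it fixes $T$ pointwise. Then $f$ maps $B(b)=W^\perp$ onto $B(b')$, and $t,f(e)$ is a basis of $B(b')$. By the first paragraph, $b=(t,f(e))\equiv\pm b'\pmod d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{geom}
The assignments $X'\mapsto H_{X'}$ and $Y'\mapsto H_{Y'}$ define bijections $\FM(X)\to\E_1$ and $\FM(Y)\to\E_{-3}$. In particular, \eqref{bij} holds.
\end{prop}

\begin{proof}
By \eqref{lattices}, Theorem \ref{derK3} and \eqref{crit}, the partners of $X$ are exactly the K3 surfaces with $H_{X'}\in\E_1$, and the partners of $Y$ are exactly the cubic fourfolds with $H_{Y'}\in\E_{-3}$. Both maps are injective by Theorems \ref{perK3} and \ref{percub}. In view of Proposition \ref{key}, it remains to realize each $H(b)$ geometrically.

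If $\Delta=1$, then $B(b)$ is even, of rank two and of determinant $-1$, so $B(b)\cong U$. Thus $H(b)\cong U\oplus W$ has signature $(3,19)$, and $T^\perp$ is spanned by a Hodge class of positive square. Theorem \ref{perK3} provides the K3 surface.

If $\Delta=-3$, then $B(b)$ has determinant $3$, and it is negative definite because $(t,t)<0$. The only reduced positive binary form of discriminant $-3$ is $x^2+xy+y^2$, so $B(b)\cong A_2(-1)$. We may thus identify the lattice $H(b)$ with $h^\perp\subset L$. Then $L\cap\omega^\perp$ is the orthogonal complement in $L$ of the primitive sublattice $T$. It has rank two and, since $L$ is unimodular, its determinant has absolute value $|\det T|=d>6$. It has no primitive rank two sublattice other than itself, so Theorem \ref{percub} provides the cubic fourfold.
\end{proof}

By \eqref{c0} and \eqref{ca}, we can write
$$d=2n,\qquad n=3^{\varepsilon}p_1^{a_1}\cdots p_k^{a_k},$$
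with distinct primes $p_i\equiv1\pmod 3$ and exponents $a_i\geq1$. Here $k\geq1$ because $d>6$. Moreover, $\varepsilon=0$ if $d\equiv2\pmod 6$ and $\varepsilon=1$ if $d\equiv0\pmod6$. The next statement is therefore a precise form of Theorem \ref{main}. It also shows that $m$ is even when $6\mid d$. The first formula is Oguiso's (see \cite{Og}, Proposition 1.10).

\begin{prop}[Theorem \ref{main}]\label{count}
We have $\#\FM(X)=2^{k+\varepsilon-1}$ and $\#\FM(Y)=2^{k-1}$.
\end{prop}

\begin{proof}
Since $n$ is odd and $\Delta\equiv1\pmod4$, the congruence $b^2\equiv\Delta\pmod{4n}$ says that $b$ is odd and $b^2\equiv\Delta\pmod n$. So reduction modulo $n$ identifies $R_\Delta$ with the set of square roots of $\Delta$ in $\Z/n\Z$.

As $p_i\equiv1\pmod3$, both $1$ and $-3$ are non-zero squares modulo $p_i$. By Hensel's lemma, each has exactly two square roots modulo $p_i^{a_i}$. Modulo $3$, the number $1$ has two square roots and $-3$ has one. The Chinese remainder theorem gives
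$$\#R_1=2^{k+\varepsilon},\qquad \#R_{-3}=2^{k}.$$
The involution $b\mapsto-b$ has no fixed point on $R_\Delta$, because $b$ is a unit modulo the odd prime $p_1$. The result now follows from \eqref{bij}.
\end{proof}

\begin{rmk}
As observed in \cite{Per}, the theorem extends to every $Y\in\mathcal{C}_d$ with $H^{2,2}(Y,\Z)$ of rank two. The proof above gives this too, because only \eqref{crit} used any further assumption on $Y$. The implication from left to right in \eqref{crit} holds for all cubic fourfolds by \cite{Huy}, Proposition 3.4.

Conversely, suppose that $T_{Y'}\cong T$. Then $H^{2,2}(Y',\Z)$ has rank two and determinant $d$, so $Y'\in\mathcal{C}_d$. By \cite{BLM+}, Corollary 1.7, there are K3 surfaces $S$ and $S'$ with $\D(S)\simeq\A_Y$ and $\D(S')\simeq\A_{Y'}$. These equivalences have Fourier-Mukai kernels by \cite{Or}, Theorem 2.2, so they induce Hodge isometries of Mukai lattices. Hence $T_S\cong T_{S'}$, and the theorem of Mukai and Orlov gives a Fourier-Mukai equivalence $\D(S)\simeq\D(S')$. Composing the three equivalences shows that $Y'$ is a partner of $Y$.
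\end{rmk}

\begin{ex}
We list the labels for the two discriminants used as examples in \cite{Per}, Section 3.2:
$$\begin{array}{c|l|l}
d & R_1 & R_{-3}\\ \hline
182 & \pm1,\ \pm27 & \pm19,\ \pm33\\
546 & \pm1,\ \pm155,\ \pm181,\ \pm209 & \pm33,\ \pm201
\end{array}$$
Thus $m=2$ for $d=182$ and $m=4$ for $d=546$, while $\#\FM(Y)=2$ in both cases.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Add} N.~Addington, \emph{On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. \textbf{23} (2016), 1--13.

\bibitem{AT} N.~Addington, R.~Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. \textbf{163} (2014), 1885--1927.

\bibitem{BLM+} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021), 157--325.

\bibitem{BBM} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Marquand, \emph{Counting Fourier-Mukai partners of cubic fourfolds}, arXiv:2509.22491.

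\bibitem{FL1} Y.-W.~Fan, K.-W.~Lai, \emph{New rational cubic fourfolds arising from Cremona transformations}, Algebr. Geom. \textbf{10} (2023), 432--460.

\bibitem{FL2} Y.-W.~Fan, K.-W.~Lai, \emph{Fourier-Mukai numbers of K3 categories of very general special cubic fourfolds}, arXiv:2307.14486.

\bibitem{Ga} C.~F.~Gauss, \emph{Disquisitiones Arithmeticae}, Leipzig, 1801.

\bibitem{Hass} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem{HLOY} S.~Hosono, B.~H.~Lian, K.~Oguiso, S.-T.~Yau, \emph{Fourier-Mukai number of a K3 surface}, in: Algebraic structures and moduli spaces, CRM Proc. Lecture Notes \textbf{38}, Amer. Math. Soc., 2004, 177--192.

\bibitem{HuyK3} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Huy} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. \textbf{153} (2017), 586--620.

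\bibitem{Kuz} A.~Kuznetsov, \emph{Derived categories of cubic fourfolds}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282}, Birkh\"auser, 2010, 219--243.

\bibitem{Laza} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem{Loo} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem{MM} R.~Meinsma, R.~Moschetti, \emph{L-equivalence and Fourier-Mukai partners of cubic fourfolds}, arXiv:2512.08651.

\bibitem{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces. I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem{Ni} V.~V.~Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

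\bibitem{Og} K.~Oguiso, \emph{K3 surfaces via almost-primes}, Math. Res. Lett. \textbf{9} (2002), 47--63.

\bibitem{Or} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem{Per} L.~Pertusi, \emph{Fourier-Mukai partners for very general special cubic fourfolds}, Math. Res. Lett. \textbf{28} (2021), 213--243; arXiv:1611.06687.

\bibitem{Voi} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\mathbb{P}^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, ibid. \textbf{172} (2008), 455--458.

\end{thebibliography}

\end{document}
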